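\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand\Sp{\mathop{\mathsf{Sp}}}
\newcommand\SL{\mathop{\mathsf{SL}}}
\newcommand\GL{\mathop{\mathsf{GL}}}
\newcommand\SU{\mathop{\mathsf{SU}}}
\newcommand\Sym{\mathop{\mathsf{Sym}}\nolimits}
\newcommand\rk{\mathop{\mathsf{rank}}}
\newcommand\homeo{\mathop{\mathsf{Homeo}}\nolimits}
\renewcommand\deg{\mathop{\mathsf{deg}}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\mm{\mathcal M}
\newcommand\uu{\mathcal U}
\newcommand\oo{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}

\begin{document}

\title[Asymptotically faithful homological action]
{Asymptotic faithfulness of the mapping class group action on the
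homology of symplectic character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mapping class group of a once-punctured surface of
genus at least three acts asymptotically faithfully on the rational
homology of its relative $\Sp(2n,\C)$ character varieties. That is,
each nontrivial mapping class acts nontrivially for all large $n$,
when the holonomy around the puncture is fixed in a general conjugacy
class.

The homology classes that detect it lie on components of the nilpotent
cone of the Hitchin system which dominate a space of branched double
covers of the surface. Suitable intersection numbers on that space
reduce modulo $2$ to coefficients of the Magnus expansion.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A mapping class group acts on the character varieties of its surface,
and hence on their homology. Each complex reductive group thus provides
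finite dimensional representations of the mapping class group, and one
would like to know how much of the group these representations see. In
the cases computed so far they see only a small part. We show that for
the symplectic groups, taken together, they see everything.

Let $\Sigma$ be a closed oriented surface of genus $g$ with a marked
point $p$, and put
$$\Gamma=\pi_0\homeo^+(\Sigma,p),\qquad \pi=\pi_1(\Sigma,p).$$
Let $T_n$ be a maximal torus of $\Sp(2n,\C)$. For a regular element
$t\in T_n$, the \emph{relative character variety} $X_n(t)$ is the moduli
space of representations
$$\rho\colon\pi_1(\Sigma-\{p\})\longrightarrow\Sp(2n,\C)$$
that take a loop around $p$ to a conjugate of $t$. For general $t$ it is
an affine orbifold of complex dimension
$$d_n=(2g-2)(2n^2+n)+2n^2,$$
and $\Gamma$ acts on it by algebraic automorphisms.

When $g=n=1$ these varieties are the cubic surfaces
$x^2+y^2+z^2-xyz=\text{const}$. Goldman and Neumann \cite{GN} computed
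the action on their homology, and did the same for the four-holed
sphere. In both cases it factors through a finite group. In higher
genus, the cohomology of the generic $\GL(n,\C)$ character varieties is
generated by K\"unneth components of characteristic classes
\cite{markman,leelee}, so the Torelli group acts trivially. The same
holds for the equivariant cohomology of spaces of representations in
compact groups, by Atiyah and Bott \cite{AB}. Cappell, Lee and Miller
\cite{CLM} found that the Torelli group does act on the homology of the
singular $\SU(2)$ character variety. For $\SL(2,\C)$ it acts on
equivariant cohomology through the homology of double covers of $\Sigma$
\cite{DWW}. Larsen \cite{larsen} recently described the action for the
twisted $\SL(n,\C)$ character varieties, in terms of the homology of
abelian covers studied by Looijenga \cite{looijenga}.

The symplectic groups behave quite differently.

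\begin{itheorem}\label{th:main}
Suppose $g\ge3$. There are dense Zariski open subsets
$T_n^\circ\subset T_n$ with the following property. For every
$\varphi\in\Gamma$ other than the identity there are integers $n_0$ and
$N$ such that $\varphi$ acts nontrivially on
$$H_{d_n-N}\big(X_n(t);\Q\big)$$
for all $n\ge n_0$ and all $t\in T_n^\circ$.
\end{itheorem}

\begin{icorollary}
For any choice of $t_n\in T_n^\circ$, the action of $\Gamma$ on
$\bigoplus_nH_*(X_n(t_n);\Q)$ is faithful. In particular each term of
the Johnson filtration, and each term of the derived series of the
Torelli group, acts nontrivially on $H_*(X_n(t_n);\Q)$ once $n$ is
large.
\end{icorollary}

Asymptotic faithfulness is known for quantum representations
\cite{andersen,FWW}, and for the homology of configuration spaces of
$\Sigma$ \cite{moriyama,DH}. On configuration spaces the Torelli group
acts unipotently. The representations of Theorem \ref{th:main} are of
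another kind. The groups $H^j(X_n(t);\Q)$ carry polarizable variations
of pure Hodge structure over the moduli space of pointed curves, so they
are semisimple (see Section \ref{sec:monodromy}).

The proof uses an auxiliary variety $Y$ of dimension $N=3m-1$. A point
of $Y$ consists of points $y_1,\dots,y_{m-1}$ of $\Sigma$, double covers
of $\Sigma$ branched at consecutive members of the sequence
$p,y_1,\dots,y_{m-1},p$, and a pair of points on each cover, up to the
deck transformation. In Section \ref{sec:covers} we construct
$N$-dimensional cycles on $Y$ from curves on $\Sigma$. Their
intersection numbers, divided by $2^m$ and reduced modulo $2$, are
Magnus coefficients of length $2m-1$. In Section \ref{sec:infinity} we
show that enough of these intersection numbers depend only on homology
classes in a compactification of $Y$. In Section \ref{sec:cone} we show
that for large $n$ the variety $Y$ is dominated by components of the
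nilpotent cone for $\Sp(2n,\C)$. The double covers arise as the curves
of isotropic lines of binary quadratic forms. Section
\ref{sec:monodromy} transfers homology classes from $Y$ to $X_n(t)$, and
Section \ref{sec:action} completes the proof.

Several of the tools are borrowed. Simplices of points ordered along a
path come from Beilinson's description of the group ring of $\pi$ (see
\cite{DG}) and from \cite{moriyama}. Pairing compact with locally finite
twisted cycles in a configuration space is the method of Lawrence
\cite{lawrence} and Bigelow \cite{bigelow}; see \cite{BPS} for surfaces
of positive genus. The use of the $\C^*$-action on Higgs bundles is due
to Hitchin \cite{hitchin} and Simpson \cite{simpson2}, and quadratic
bundles appear among its fixed points in Gothen's work \cite{gothen}.

The puncture and the hypothesis $g\ge3$ are both used in the proof. We
do not know whether the theorem holds for closed surfaces, and we make
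no claim of faithfulness for any fixed $n$.

Homology and cohomology have rational coefficients unless others are
shown. For curves $z,z'$ on $\Sigma$, the symbol $z\cdot z'$ denotes
their intersection number modulo $2$.

\section{Double covers and intersection numbers}\label{sec:covers}

Fix $m\ge2$ and put $k=2m-1$ and $N=3m-1$. Let $\uu$ be the
configuration space whose points consist of
$$y_1,\dots,y_{m-1}\quad\text{and unordered pairs}\quad
\{x_1,x_1'\},\dots,\{x_m,x_m'\},$$
these being $N$ distinct points of $\Sigma-\{p\}$. We always set
$y_0=y_m=p$. We define finite coverings
$$Y\longrightarrow Z\longrightarrow\uu.$$
A point of $Z$ is a configuration together with, for each
$i=1,\dots,m$, an isomorphism class of double covers
$\Sigma_i\to\Sigma$ branched exactly over $y_{i-1}$ and $y_i$. Such a
class is determined by its monodromy, an element of
$H^1(\Sigma-\{y_{i-1},y_i\};\Z/2)$. A point of $Y$ includes in addition
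a bijection $\beta_i$ between the fibers of $\Sigma_i$ over $x_i$ and
$x_i'$, for each $i$. The deck transformation of $\Sigma_i$ preserves
$\beta_i$, so this is well defined. Homeomorphisms of $(\Sigma,p)$ act
naturally on all three spaces.

Let $\sigma_i$ be the involution of $Y$ that replaces $\beta_i$ by the
other bijection. These involutions generate the Galois group
$J\cong(\Z/2)^m$ of $Y\to Z$. Let $\chi\colon J\to\{\pm1\}$ take each
$\sigma_i$ to $-1$. Suppose $P\subset Z$ is a connected, oriented,
properly embedded submanifold of real dimension $N$ which has a lift
$\tilde P$ to $Y$. We call
$$P^\chi=\sum_{\sigma\in J}\chi(\sigma)\,\sigma\tilde P$$
its \emph{twisted lift}. It is a locally finite cycle, defined up to
sign. If $P'$ is another such submanifold, compact and transverse to
$P$, then the intersection number is
\begin{equation}\label{eq:signs}
\langle P^\chi,P'^\chi\rangle=2^m\sum_{P\cap P'}\pm1 .
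\end{equation}
We shall only need the parity of this sum, so the choices of sign will
not matter.

We first construct compact cycles. Take pairwise disjoint nonseparating
simple closed curves
$$\delta_1,\dots,\delta_k,\ c_1^*,\dots,c_m^*\quad\text{in }
\Sigma-\{p\},$$
where the $c_i^*$ are parallel copies of one curve $c^*$. Some of the
$\delta_j$ may be parallel as well. The conditions
$$x_i\in\delta_{2i-1},\qquad y_i\in\delta_{2i},\qquad x_i'\in c_i^*$$
define an $N$-torus $B_0\subset\uu$. Call a component of its preimage in
$Z$ \emph{good} if, for each $i$, the cover $\Sigma_i$ has trivial
monodromy along both $\delta_{2i-1}$ and $c_i^*$. These monodromies are
constant on each component.

\begin{lemma}
A good component lifts to $Y$.
\end{lemma}
\begin{proof}
Moving $x_i$ or $x_i'$ around its curve changes none of the covers, and
by goodness it preserves $\beta_i$. Moving $y_i$ once around
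$\delta_{2i}$ changes the monodromies of $\Sigma_i$ and $\Sigma_{i+1}$
by the nonzero class dual to $\delta_{2i}$. Looking at
$\Sigma_1,\Sigma_2,\dots$ in turn, we see that a loop in $B_0$ lifts to
a loop in $Z$ exactly when each $y_i$ goes around an even number of
times.

It remains to consider the loop in which one point $y_i$ goes around
twice and all other points are fixed. As $\delta_{2i}$ is nonseparating,
for each $j$ there is a path from $x_j$ to $x_j'$ which misses
$\delta_{2i}$ and the fixed branch points. Transport along this path
gives a choice of $\beta_j$ that is continuous over the whole loop.
\end{proof}

Let $B\in H_N(Y)$ be the sum of the twisted lifts of all the good
components.

Next we construct locally finite cycles. Let
$\gamma\colon[0,1]\to\Sigma$ be a simple loop based at $p$, let $c$ be a
simple closed curve disjoint from it, and let $c_1,\dots,c_m$ be
parallel copies of $c$. The conditions
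$$x_i=\gamma(s_{2i-1}),\quad y_i=\gamma(s_{2i}),\quad x_i'\in c_i,
\qquad 0<s_1<\dots<s_k<1,$$
define a properly embedded submanifold $A_0\subset\uu$. It is the
product of an open $k$-simplex and an $m$-torus. At a point of $A_0$,
write $\gamma_i$ for the arc of $\gamma$ from $y_{i-1}$ to $y_i$ that
contains $x_i$.

Given classes $\eta_1,\dots,\eta_m\in H^1(\Sigma;\Z/2)$, we lift $A_0$
to $Z$ by letting $\Sigma_i$ have monodromy
\begin{equation}\label{eq:monodromy}
z\longmapsto z\cdot\gamma_i+\eta_i(z).
\end{equation}
If $\eta_i(c)=0$ for all $i$, this monodromy is trivial along $c_i$, so
there is a further lift to $Y$. Denote the resulting twisted lift by
$A(\eta_1,\dots,\eta_m)$.

Now assume
\begin{equation}\label{eq:dual}
c\cdot c^*=1,\qquad c\cdot\delta_j=0\quad(j=1,\dots,k).
\end{equation}
The class of $\delta_{2i-1}$ modulo $2$ is nonzero, and it differs from
that of $c$ since $\delta_{2i-1}\cdot c^*=0$. So we can choose $\eta_i$
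with
$$\eta_i(c)=0,\qquad \eta_i(\delta_{2i-1})=1.$$
Let $c^\vee$ be the class $z\mapsto z\cdot c$, and put
$$A=\sum_{\epsilon\in\{0,1\}^m}
A(\eta_1+\epsilon_1c^\vee,\dots,\eta_m+\epsilon_mc^\vee).$$

For a loop $\omega$ at $p$ transverse to the $\delta_j$, define
$$\mu(\omega)=\#\{\,s_1<\dots<s_k\mid\omega(s_j)\in\delta_j
\text{ for all }j\,\}\pmod 2.$$

\begin{proposition}\label{prop:count}
If $h\in\Gamma$ acts trivially on $H_1(\Sigma;\Z/2)$, then
$2^{-m}\langle hA,B\rangle$ is an integer congruent to $\mu(h\gamma)$
modulo $2$.
\end{proposition}
\begin{proof}
Up to the signs of its terms, $hA$ is the cycle built from $h\gamma$ and
$hc$ with the same classes $\eta_i$, and \eqref{eq:dual} still holds for
$hc$. So we may assume $h=1$ and that all curves meet transversally. By
\eqref{eq:signs} we must count, modulo $2$, the points where the $2^m$
lifts of $A_0$ meet the good components.

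Fix points $y_i\in\gamma\cap\delta_{2i}$, in increasing order along
$\gamma$. To complete them to a point of $A_0\cap B_0$ we must choose
each pair $\{x_i,x_i'\}$. The number of choices for the $i$-th pair is
$$|\gamma_i\cap\delta_{2i-1}|\,|c_i\cap c_i^*|
+|\gamma_i\cap c_i^*|\,|c_i\cap\delta_{2i-1}|,$$
which is congruent to $|\gamma_i\cap\delta_{2i-1}|$ by \eqref{eq:dual}.

Whether a lift of such a point lies in a good component depends only on
the $y_i$ and on $\epsilon$. By \eqref{eq:monodromy} there is exactly
one $\epsilon_i$ for which $\Sigma_i$ has trivial monodromy along
$c_i^*$. For either $\epsilon_i$, the monodromy along $\delta_{2i-1}$ is
trivial exactly when $|\gamma_i\cap\delta_{2i-1}|$ is odd. This
condition therefore discards only even terms, and the count is congruent
to
$$\sum_{y_1,\dots,y_{m-1}}\ \prod_{i=1}^m|\gamma_i\cap\delta_{2i-1}|
\equiv\mu(\gamma).\qedhere$$
\end{proof}

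\section{Behavior at infinity}\label{sec:infinity}

Give $\Sigma$ a complex structure and call the resulting curve $C$. Then
$Y$ is a smooth algebraic variety of dimension $N$. Let $\overline Y$ be
the normalization in $Y$ of
$$\overline\uu=C^{m-1}\times(\Sym^2C)^m.$$
It is a projective variety on which $J$ acts. By Poincar\'e duality, a
locally finite $N$-cycle on $Y$ defines a class in $H^N(Y)$. The class
of $A$ need not extend to $\overline Y$, because of the singularity
where all the points on $\gamma$ collide at $p$. We remove this
obstruction by taking a difference.

\begin{proposition}\label{prop:extend}
Let $a$ be a nonseparating simple closed curve disjoint from $c$ and
from $p$, and let $\psi$ be an even power of the Dehn twist about $a$.
The class of $\psi A-A$ is the restriction of a class in
$H^N(\overline Y)$.
\end{proposition}
\begin{proof}
Rename the points $p,x_1,y_1,x_2,\dots,x_m,p$ as $z_0,z_1,\dots,z_{2m}$.
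Near the closure of $A_0$ in $\overline\uu$, the points $x_i'$ stay away
from each other and from the $z_j$. The complement of $\uu$ there is a
union of diagonals on which two of the points $z_j$ coincide.

Consider a small loop around one such diagonal, in which two points
circle each other inside a disk. The covers are unchanged outside the
disk, and so their isomorphism classes are unchanged. If neither of the
two points is $x_i$, then $\beta_i$ is preserved, as we see by joining
$x_i$ to $x_i'$ by a path outside the disk. If one of them is $x_i$,
then $\beta_i$ is reversed exactly when the other is a branch point of
$\Sigma_i$. Thus, near the closure of $A_0$, the map
$\overline Y\to\overline\uu$ is branched only along the $2m$ diagonals
$$z_{j-1}=z_j\qquad(j=1,\dots,2m).$$
The inertia group along the two diagonals that involve $x_i$ is
generated by $\sigma_i$.

This has two consequences. First, each lift of $A_0$ extends
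continuously to the closed simplex times the torus. Every codimension
one face lies over one of these diagonals, so it is fixed pointwise by
some $\sigma_i$. Since $\chi(\sigma_i)=-1$, the faces cancel, and $A$
extends to a cycle on $\overline Y$.

Second, the equations $z_{j-1}=z_j$ correspond to the edges of a
polygon, so any proper subset of them is independent. The branch locus
therefore has normal crossings, except along the set $\Theta$ where all
the $z_j$ equal $p$. Hence $\overline Y$ has only quotient singularities
along the closure of $A$, away from $\Theta$. The same statements hold
for $\psi A$.

Choose a disk around $p$ and an annulus containing the $c_i$, both
disjoint from the support of $\psi$. Consider a point of $Y$ with all
$z_j$ in the disk and all $x_i'$ in the annulus. The map $\psi$ fixes
the configuration. It fixes the class of each $\Sigma_i$, being an even
power of a twist. It also fixes each $\beta_i$, since $a$ is
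nonseparating and $x_i$ can be joined to $x_i'$ outside the support of
$\psi$. So $\psi$ is the identity on this part of $Y$, and $\psi A$
coincides with $A$ there.

It follows that $\psi A-A$ extends to a compact cycle in the open set
$O\subset\overline Y$ of points with at worst quotient singularities.
This set is an oriented rational homology manifold, and the required
class is the image of the cycle under
$$H_N(O)\cong H^N_c(O)\longrightarrow H^N(\overline Y).\qedhere$$
\end{proof}

\section{Topology of $X_n(t)$ via the nilpotent cone}\label{sec:cone}

Choose rational weights $\alpha_1>\dots>\alpha_n>0$ with sum less than
$\frac12$, such that no nonempty sum of distinct weights with signs is
zero. Let $K$ be the canonical bundle of $C$. A \emph{parabolic Higgs
bundle} on $(C,p)$ consists of a symplectic vector bundle $E$ of rank
$2n$, a complete isotropic flag in $E_p$, and a section $\Phi$ of
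$\mathfrak{sp}(E)\otimes K(p)$ whose residue strictly lowers the flag.
It is \emph{stable} if every nonzero $\Phi$-invariant isotropic
subbundle has negative parabolic degree. The parabolic degree differs
from the degree by a signed sum of weights. So semistability implies
stability, and a subbundle of negative degree has negative parabolic
degree.

We use the following standard facts
\cite{simpson1,simpson2,faltings,BGM}. As the weights are rational, one
may regard these objects as equivariant Higgs bundles on a branched
Galois cover of $C$.
\begin{itemize}
\item Stable objects have finite automorphism groups. Their moduli space
$\mm$ is a symplectic orbifold of dimension $d_n$, homeomorphic to
$X_n(\exp2\pi i\alpha)$ by the nonabelian Hodge correspondence.
\item The action of $\C^*$ that scales $\Phi$ has weight one on the
symplectic form.
\item The Hitchin map is proper. Its zero fiber $\Lambda$, the
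\emph{nilpotent cone}, is the set of points whose $\C^*$-orbits have a
limit at $\infty$. Restriction gives $H^*(\mm)\cong H^*(\Lambda)$.
\end{itemize}
The aim of this section is:

\begin{theorem}\label{th:dominate}
There is an integer $n_0=n_0(g,m)$ such that, for $n\ge n_0$, every
component of $Y$ is dominated by an irreducible component of $\Lambda$
of dimension $d_n/2$.
\end{theorem}

The rational maps will be canonical, so that they are defined in
families of pointed curves. We begin by describing certain fixed points
of $\C^*$.

Put $r=2m$, and take integers $M=M_1>M_2>\dots>M_r\ge2$ with sum $n$.
Set $M_{r+1}=0$. Consider bundles $W_1,\dots,W_M$, where $W_i$ has rank
$j$ for $M_{j+1}<i\le M_j$, and put
$$E=\bigoplus_{i=1}^M(V_i\oplus V_i^*),\qquad V_i=W_i\otimes K^{i-1}.$$
We consider Higgs fields of the form
$$V_M\to\dots\to V_2\to V_1\to V_1^*\to V_2^*\to\dots\to V_M^*.$$
Such a field is given by maps $f_i\colon W_{i+1}\to W_i(p)$ and a
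quadratic form $Q\colon\Sym^2W_1\to K(p)$. The remaining arrows are
minus the transposes of the $f_i$.

Choose a line and a plane $\ell_1\subset\ell_2$ in the fiber of $W_1$ at
$p$. We use flags in $E_p$ that are compatible with the direct sum, and
whose Lagrangian half is built by adding, in this order, the fibers of
$$V_M,\ \dots,\ V_3,\quad \ell_1,\quad V_2,\quad \ell_2/\ell_1,\quad
\text{the annihilator of $\ell_2$ in }V_1^*.$$
Within each block the flag is arbitrary. The residue of $\Phi$ strictly
lowers such a flag if and only if:
\begin{itemize}
\item $f_i$ has no pole for $i\ge2$;
\item the residue of $f_1$ has image in $\ell_1$;
\item $\ell_2$ lies in the radical of the residue of $Q$.
\end{itemize}
The second condition says that $f_1$ maps $W_2$ into the bundle
$W\supset W_1$ of sections with at most a simple pole at $p$ in the
direction $\ell_1$.

Suppose that $W_2\to W$ is an isomorphism, and that for $i\ge2$ each
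$f_i$ is injective, and is an isomorphism when the two ranks agree. The
bundles $W_i$ with $i\ge2$ then form a flag of subsheaves
$$W_{(1)}\subset W_{(2)}\subset\dots\subset W_{(r)}=W,
\qquad\rk W_{(j)}=j.$$
Let $D_j$ be the determinant of $Q$ on $W_{(j)}$, and put $D_0=1$. We
bound its pole at $p$. Let $u$ be a local coordinate there. In a basis
of $W$ whose first vector has a pole along $\ell_1$, all entries of the
matrix $uQ$ are regular, except for a possible simple pole in position
$(1,1)$. So the $j\times j$ minors of $Q$ have poles of order at most
$j+1$. Moreover the residue of $Q$ on $W_1$ has rank at most $r-2$, so
$D_r$ has a pole of order at most $r$. Thus $D_j$ is a holomorphic
section of
$$(\det W_{(j)})^{-2}\otimes K^j(o_jp),\qquad
o_j=j+1\ \ (1\le j<r),\quad o_r=r.$$
We call the parabolic Higgs bundle \emph{admissible} if these sections
have divisors
\begin{align*}
(D_{2i-1})&=x_i+x_i'&&(i=1,\dots,m),\\
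(D_{2i})&=y_i&&(i=1,\dots,m-1),\\
(D_r)&=0,
\end{align*}
where the points form a configuration in $\uu$. Admissibility is an open
condition on graded parabolic Higgs bundles of the given ranks and flag
type. It implies that the $W_{(j)}$ are subbundles of $W$, since a
failure of saturation would give $D_j$ a double zero. It also determines
their degrees.

An admissible object determines a point of $Y$, as follows. Over the
function field of $C$, let $P_i$ be the orthogonal complement of
$W_{(2i-2)}$ in $W_{(2i)}$. This is a binary quadratic space. Its
discriminant $D_{2i}/D_{2i-2}$, viewed as a meromorphic section of
$(\det W_{(2i)})^{-2}(\det W_{(2i-2)})^{2}K^2$, has divisor
\begin{equation}\label{eq:disc}
y_i-y_{i-1}-2p .
\end{equation}
This formula holds also for $i=1$ and $i=m$, by our convention
$y_0=y_m=p$. So the isotropic lines of $P_i$ define a double cover
$\Sigma_i$ branched exactly over $y_{i-1}$ and $y_i$. At $x_i$ and at
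$x_i'$ the plane $P_i$ is nondegenerate, while the line
$W_{(2i-1)}\cap P_i$ is isotropic. This line singles out a point of
$\Sigma_i$ over each of $x_i,x_i'$. We let $\beta_i$ be the bijection
that matches these two points.

\begin{lemma}\label{le:onto}
Every point of $Y$ arises from an admissible object.
\end{lemma}
\begin{proof}
Choose line bundles $L_j$ and sections $D_j$ of $L_j^{-2}K^j(o_jp)$ with
the required divisors, starting from $L_0=\oo$. For odd $j$ any square
root will do, and one exists because the degrees are even. For even $j$
we choose $L_2,L_4,\dots$ in turn. The square roots of the divisor
\eqref{eq:disc} correspond bijectively to the double covers branched
over $y_{i-1}$ and $y_i$, so we can arrange that $D_{2i}/D_{2i-2}$
defines the given cover $\Sigma_i$.

Put $I_j=L_jL_{j-1}^{-1}$, with the meromorphic $K$-valued form
$q_j=D_j/D_{j-1}$. Let $Q$ be the orthogonal sum of the $q_j$ on
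$\bigoplus I_j$. We modify this bundle at each zero of each $D_j$. There
$q_j$ has a simple zero, $q_{j+1}$ has a simple pole, and the other
forms are units. Let $u$ be a local coordinate and let $e_j,e_{j+1}$ be
local generators of $I_j,I_{j+1}$. Replace $e_{j+1}$ by
$$e'=e_{j+1}+\lambda u^{-1}e_j,$$
where the constant $\lambda\ne0$ is chosen so that $Q(e',e')$ has no
pole. There are two choices $\pm\lambda$. For either, $Q$ is holomorphic
and nondegenerate on the new lattice.

Call the resulting bundle $W$, and let $W_{(j)}$ be the subbundle
generically spanned by $I_1,\dots,I_j$. Its determinant is $L_j$ and its
discriminant is $D_j$. For $j=2i-1$, the two isotropic lines of $P_i$
near the zero are spanned by $e_{j+1}\pm\lambda(u)u^{-1}e_j$, with
$\lambda(0)=\lambda$. In the new lattice, the one with the minus sign
reduces to $e_j$. So by choosing the sign of $\lambda$ we can obtain
either point of $\Sigma_i$, and hence the given $\beta_i$.

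At $p$, the forms $q_1,\dots,q_r$ have poles of orders $2,1,\dots,1,0$.
Let $W_1\subset W$ be obtained by replacing $I_1$ with $I_1(-p)$ near
$p$. Let $\ell_1$ be the fiber of $I_1(-p)$, and let $\ell_2$ be spanned
by $\ell_1$ and the fiber of $I_r$. The three residue conditions then
hold.
\end{proof}

For an admissible object, each $W_i$ is an iterated extension of line
bundles whose degrees depend only on $g$ and $m$. So there is an integer
$b=b(g,m)\ge1$ that bounds above the degree of every subsheaf of every
$W_i$ and $W_i^*$.

\begin{lemma}\label{le:stable}
If $M_j\ge bM_{j+1}+b^2+b+2$ for $j=1,\dots,r$, then every admissible
object is stable.
\end{lemma}
\begin{proof}
We show that a nonzero invariant isotropic subbundle $E'$ has negative
degree. Its limit under the grading action is a graded invariant
isotropic subsheaf of the same degree, and saturating can only increase
the degree. So we may assume
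$$E'=\bigoplus_i\big(U_iK^{i-1}\oplus U_i'K^{1-i}\big),\qquad
U_i\subset W_i,\quad U_i'\subset W_i^*.$$
Then
\begin{equation}\label{eq:degree}
\deg E'=\sum_i\Big(\deg U_i+\deg U_i'-(i-1)(2g-2)(\rk U_i'-\rk U_i)\Big).
\end{equation}

Work over the function field, and use $Q$ to identify $W_i^*$ with
$W_i$. The transposed maps become orthogonal projections. Invariance
says that $U_{i+1}\subset U_i$, that $U_1\subset U_1'$, and that $U_i'$
projects into $U_{i+1}'$. By induction $U_i\subset U_i'$ for all $i$.

Take the largest $i$ with $U_i'\ne0$. Then $U_i'$ projects to zero. So
this index is some $M_j$, and $U'_{M_j}$ is the line $I_j$ orthogonal to
$W_{(j-1)}$ in $W_{(j)}$. For $M_{j+1}<i\le M_j$ we therefore have
$U_i\subset U_i'\subset I_j$. Since $I_j$ is not isotropic and
$Q(U_i,U_i')=0$, it follows that $U_i=0$ in this range.

We now estimate \eqref{eq:degree}. The terms with $i>M_j$ vanish, and
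those with $i\le M_{j+1}$ are at most $2b$ each. Each remaining term is
either zero or at most $b-(i-1)(2g-2)$, and the second alternative holds
for $i=M_j$. Those with $M_{j+1}<i<M_j$ add up to at most $b^2$. Hence
$$\deg E'\le 2bM_{j+1}+b^2+b-(M_j-1)(2g-2)<0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dominate}]
Choose $M_r,\dots,M_2$ satisfying the inequalities of Lemma
\ref{le:stable}. For every large $n$, the integer
$M_1=n-M_2-\dots-M_r$ satisfies the remaining one. The admissible
objects then define a subset $F$ of the fixed locus of $\C^*$ in $\mm$.
A stable Higgs bundle has at most one grading for which $\Phi$ has
weight one, since its automorphism group is finite. So we have a well
defined map $F\to Y$, which is surjective by Lemma \ref{le:onto}. In an
orbifold chart at a point of $F$, the fixed locus is the deformation
space of the graded object. Hence $F$ is open in the fixed locus.

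At any fixed point, the symplectic form pairs the tangent weight $w$
with $1-w$. The weights $w\le0$ therefore span a subspace of dimension
at most $d_n/2$, with equality when all weights are integers. They are
integers at points of $F$. By the Bia{\l}ynicki-Birula decomposition,
$\dim\Lambda\le d_n/2$, and the set $\Lambda'$ of points whose limit at
$\infty$ lies in $F$ has pure dimension $d_n/2$. Its closure is thus a
union of irreducible components of $\Lambda$, and the composite
$\Lambda'\to F\to Y$ is surjective.
\end{proof}

\section{Monodromy}\label{sec:monodromy}

Let $\Gamma_0\subset\Gamma$ be the subgroup acting trivially on
$H_1(\Sigma;\Z/4)$. It is the fundamental group of the smooth variety
$S$ which parametrizes pointed curves with level $4$ structure. The
spaces $\mm$, $\Lambda$, $Y$ and $\overline Y$ all form algebraic
families over $S$, and we now use these letters for the total spaces.
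The family $Y\to S$ is a topological fiber bundle, and its monodromy is
the natural action of $\Gamma_0$ from Section \ref{sec:covers}.

The nonabelian Hodge correspondence is continuous in families (see
\cite{simpson2}; here every object is stable, so the harmonic metric
varies continuously by the implicit function theorem). It gives a
continuous map over $S$ from $\Lambda$ to the flat bundle with fiber
$X_n(\exp2\pi i\alpha)$, inducing isomorphisms on the cohomology of
fibers. As $\Lambda\to S$ is proper, the groups $H^j(\Lambda_s)$ form a
local system, and its monodromy is the action of $\Gamma_0$ on
$H^j(X_n(\exp2\pi i\alpha))$.

We remark that $H^j(\Lambda_s)=H^j(\mm_s)$ is pure of weight $j$,
because $\Lambda_s$ is compact and $\mm_s$ is an orbifold. This gives
the semisimplicity mentioned in the Introduction, which is not needed
below.

Let $\widetilde Y\to\overline Y$ be a resolution of singularities that
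is an isomorphism over $Y$. Assume $n\ge n_0(g,m)$.

\begin{lemma}\label{le:transfer}
There are dense Zariski open subsets $S'\subset S$ and
$Y'\subset Y|_{S'}$, and a morphism of local systems on $S'$
$$H^{d_n-N}(\Lambda_s)\longrightarrow H_N(\widetilde Y_s),$$
whose image contains every class represented by a cycle in $Y'_s$.
\end{lemma}
\begin{proof}
We shrink $S$ freely, so that all the families that occur are
topologically locally trivial. By Theorem \ref{th:dominate} there is an
open subset $U\subset\Lambda$, smooth over $S$ of relative dimension
$d_n/2$, with a morphism $f\colon U\to Y$ that dominates every
component. Choose a compactification $\widetilde U$ of $U$, smooth and
projective over $S$, which maps to both $\Lambda$ and $\widetilde Y$.
Consider
\begin{multline*}
H_N(U_s)\cong H_c^{d_n-N}(U_s)\longrightarrow H^{d_n-N}(\Lambda_s)\\
\longrightarrow H^{d_n-N}(\widetilde U_s)\cong H_N(\widetilde U_s)
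\longrightarrow H_N(\widetilde Y_s).
\end{multline*}
The part starting at $H^{d_n-N}(\Lambda_s)$ is the required morphism,
and the whole composite is $f_*$. Over a dense open subset $Y'$ of $Y$,
the map $f$ has a multisection which is a finite covering. By transfer,
the image of $f_*$ contains the image of $H_N(Y'_s)$.
\end{proof}

We have no control over the set $Y'$. The next lemma shows that none is
needed for the cycle $B$, because $B$ is a union of small tori near the
boundary of moduli space.

\begin{lemma}\label{le:cusp}
Let $\zeta_1,\dots,\zeta_N$ be pairwise disjoint nonseparating simple
closed curves in $\Sigma-\{p\}$, and let $R$ be a proper closed
algebraic subset of the moduli space of curves of genus $g$ with $N+1$
marked points. There is a complex structure on $\Sigma$ for which
$(\Sigma;p,z_1,\dots,z_N)\notin R$ whenever $z_j\in\zeta_j$ for all $j$.
\end{lemma}
\begin{proof}
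Mark a point $z_j$ on each $\zeta_j$, and take thin disjoint annuli
around the $\zeta_j$. Pinch their boundary curves, keeping just one from
each isotopy class in the marked surface. In the resulting stable curve,
$z_j$ lies on a rational component with a coordinate $v_j$ in which the
two nodes are $0,\infty$ and $z_j=1$. Use $v_j$ and $1/v_j$ for plumbing
at these nodes. This gives a chart $(\tau,s)$ of the Deligne--Mumford
compactification, where $\tau=(\tau_e)$ are the plumbing parameters and
$s$ deforms the other components.

Multiply the parameters at the two nodes next to $z_j$ by $\lambda$ and
$\lambda^{-1}$, where $|\lambda|=1$. This leaves the plumbed curve and
the other marked points unchanged, and moves $z_j$ around the circle
$|v_j|=1$. Under a suitable marking these circles are the curves
$\zeta_j$. So it suffices to find $s$ and small radii $\rho_e>0$ such
that the torus $|\tau_e|=\rho_e$ misses $R$.

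Near the origin of the chart, $R$ lies in the zero set of a nonzero
holomorphic function. Fix $s$ so that this function is a nonzero power
series in $\tau$. Take $\rho_e=\varepsilon^{w_e}$, where the $w_e$ are
positive and linearly independent over $\Q$. For small $\varepsilon$,
one term of the series is larger in absolute value than the sum of all
the others, everywhere on the torus. So the function has no zero there.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $A$, $B$ and $\psi$ be as in Sections \ref{sec:covers} and
\ref{sec:infinity}, and let $n\ge n_0(g,m)$. If $\varphi\in\Gamma_0$
acts trivially on $H^{d_n-N}(X_n(\exp2\pi i\alpha))$, then
$$\langle\psi A-A,\ \varphi B-B\rangle=0.$$
\end{proposition}
\begin{proof}
The pointed curves with a configuration that lies over $S-S'$, or that
lifts to a point of $Y-Y'$, are contained in a proper closed subset $R$
of the moduli space. Apply Lemma \ref{le:cusp} to the curves $\delta_j$
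and $c_i^*$. We obtain a marked curve $s\in S'$ for which $B$ is a cycle
in $Y'_s$. By Lemma \ref{le:transfer}, the class of $B$ in
$H_N(\widetilde Y_s)$ comes from $H^{d_n-N}(\Lambda_s)$.

Since $\pi_1(S')\to\Gamma_0$ is onto, $\varphi$ is the monodromy of a
loop in $S'$. This loop acts trivially on $H^{d_n-N}(\Lambda_s)$, so
$\varphi B-B$ vanishes in $H_N(\widetilde Y_s)$. By Proposition
\ref{prop:extend}, intersection with $\psi A-A$ is evaluation of a class
in $H^N(\widetilde Y_s)$.
\end{proof}

\section{Action of $\Gamma$}\label{sec:action}

It remains to choose the curves so that the intersection number in
Proposition \ref{prop:vanish} is nonzero. Disjoint cooriented simple
closed curves $e_1,\dots,e_{g-1}$ in $\Sigma-\{p\}$ define a
homomorphism
$$\theta\colon\pi\longrightarrow F_{g-1}
=\langle \xi_1,\dots,\xi_{g-1}\rangle$$
to a free group, which records the successive crossings of a loop with
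these curves. The following lemma is a form of Baumslag's theorem that
surface groups are residually free \cite{baumslag}.

\begin{lemma}\label{le:residual}
Suppose $g\ge3$. Let $c$ be a nonseparating simple closed curve in
$\Sigma-\{p\}$, and let $\Omega$ be a finite set of nontrivial elements
of $\pi$. There are disjoint nonseparating simple closed curves
$e_1,\dots,e_{g-1},c^*$ in $\Sigma-\{p\}$, with $c\cdot e_i=0$ and
$c\cdot c^*=1$, such that $\theta$ kills no element of $\Omega$.
\end{lemma}
\begin{proof}
We use Baumslag's lemma (\cite{baumslag}; see also \cite{CG}): in a free
group, a product
$$u_0w_1^{N_1}u_1\cdots w_l^{N_l}u_l\qquad(l\ge1,\ w_j\ne1)$$
is nontrivial for all large $|N_j|$, provided that $w_j$ does not
commute with $u_jw_{j+1}u_j^{-1}$ for $1\le j<l$.

Write $\Sigma$ as the double of a disk $P$ with $g$ holes, so that $c$
bounds the last hole and $p$ is interior to one copy of $P$. Then
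$\Sigma$ bounds the handlebody $P\times[0,1]$. Its standard meridians
$e_1^0,\dots,e_g^0$ satisfy $c\cdot e_i^0=0$ for $i<g$ and
$c\cdot e_g^0=1$. Recording crossings with them gives the folding map
$\theta_0\colon\pi\to\pi_1(P)=F_g$.

Let $\tau$ be the product of the Dehn twists about the components of
$\partial P$. Represent an element of $\Omega$ by a loop that meets
$\partial P$ minimally. If the loop misses $\partial P$, then
$\theta_0\tau^L$ does not kill it, for any $L$. Otherwise its image is a
product as above. The $w_j$ are peripheral, $N_j=\pm L$, and the inner
$u_j$ come from essential arcs in $P$, so the hypothesis of the lemma
holds. Hence $\theta_0\tau^L$ kills no element of $\Omega$ when $L$ is
large. We take $L$ even.

Write the images of the elements of $\Omega$ as alternating products of
powers of $\xi_g$ and elements of $F_{g-1}$. Since $g-1\ge2$, there is a
nontrivial $w\in F_{g-1}$ commuting with none of the nontrivial elements
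of $F_{g-1}$ that occur. By the lemma again, the retraction
$F_g\to F_{g-1}$ with $\xi_g\mapsto w^{2L'}$ kills none of these images
when $L'$ is large. This retraction is the automorphism
$\xi_g\mapsto\xi_gw^{2L'}$ followed by $\xi_g\mapsto1$. The automorphism
is induced by a homeomorphism $h$ of the handlebody that fixes $p$.

Let $e_1,\dots,e_{g-1},c^*$ be the preimages of $e_1^0,\dots,e_g^0$
under $h\tau^L$. Then $\theta$ is the composite just constructed. The
classes of the meridians modulo $2$ are unchanged, because $\tau^L$ acts
trivially on $H_1(\Sigma;\Z/2)$ and $h$ acts trivially on
$H^1(F_g;\Z/2)$.
\end{proof}

\begin{lemma}\label{le:magnus}
Let $\omega_1,\dots,\omega_4\in\pi$, and suppose that
$\sum_i\theta(\omega_i)\ne0$ in the group ring $\F_2[F_{g-1}]$. For
every large $k$ there are disjoint curves $\delta_1,\dots,\delta_k$,
each a parallel copy of one of the $e_i$, such that
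$$\mu(\omega_1)+\dots+\mu(\omega_4)=1.$$
\end{lemma}
\begin{proof}
The Magnus expansion $\xi_i\mapsto1+X_i$ embeds $\F_2[F_{g-1}]$ in the
ring of noncommutative power series. So some monomial
$X_{i_1}\cdots X_{i_l}$ occurs in the expansion of
$\sum\theta(\omega_i)$. We have $l\ge1$, as the constant term is zero.
Let $k\ge l$, and choose $1=n_0'<\dots<n_l'=k+1$. Define a homomorphism
$\rho$ from $F_{g-1}$ to the upper unitriangular matrices of size $k+1$
over $\F_2$ by
$$\rho(\xi_i)=1+\sum_{j\,:\,i_j=i}E_{n'_{j-1},\,n'_j},$$
where the $E_{j,j'}$ are the matrix units. The $(1,k+1)$ entry of
$\sum\rho\theta(\omega_i)$ is the coefficient of our monomial, so it
equals $1$.

Write each $\rho(\xi_i)$ as a word in the involutions $1+E_{j,j+1}$,
which generate the unitriangular group. Replace $e_i$ by parallel
copies, one for each letter of this word and in the same order, and
label each copy by its index $j$. Then $\rho\theta(\omega)$ is the
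product of the matrices $1+E_{j,j+1}$ over the successive crossings of
$\omega$ with these curves. Its $(1,k+1)$ entry counts the subsequences
of crossings with labels $1,2,\dots,k$. This is the sum of the numbers
$\mu(\omega)$ over all ways of choosing one curve $\delta_j$ with each
label $j$. At least one of these choices gives
$\sum\mu(\omega_i)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Over a dense Zariski open subset $T_n^\circ$ of $T_n$, the homology
groups of the $X_n(t)$ form local systems. The group $\Gamma$ acts on
these local systems, so the kernel of its action in each degree is the
same for all $t\in T_n^\circ$. The points $\exp2\pi i\alpha$, with
$\alpha$ as in Section \ref{sec:cone}, are Zariski dense in $T_n$. It
therefore suffices to treat such a point.

We may replace $\varphi$ by any nontrivial element of its normal
closure. Recall that $\Gamma$ acts faithfully on $\pi$ and contains
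$\pi$ as the group of inner automorphisms. A finite normal subgroup of
$\Gamma$ meets $\pi$ trivially, so it centralizes $\pi$ and is trivial.
The normal closure of $\varphi$ is thus infinite, and we may assume
$\varphi\in\Gamma_0$.

Choose a standard generator $\gamma$ of $\pi$, represented by a
nonseparating simple loop, with $\varphi^{-1}\gamma\ne\gamma$. Choose a
simple closed curve $a$ in $\Sigma-\{p\}$ that crosses $\gamma$ once,
and a nonseparating simple closed curve $c$ disjoint from $\gamma$ and
$a$. The second and fourth powers of the twist about $a$ take $\gamma$
to distinct elements, both different from $\gamma$. So one of these
powers, call it $\psi$, satisfies
$$\gamma\notin\{\psi\gamma,\ \varphi^{-1}\gamma,\
\varphi^{-1}\psi\gamma\}.$$
By Lemma \ref{le:residual} we can choose $e_1,\dots,e_{g-1},c^*$ so that
$\theta(\gamma)$ differs from the images of these three elements. Then
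$$\theta(\gamma)+\theta(\psi\gamma)+\theta(\varphi^{-1}\gamma)
+\theta(\varphi^{-1}\psi\gamma)\ne0\quad\text{in }\F_2[F_{g-1}].$$
Lemma \ref{le:magnus} gives an odd integer $k=2m-1\ge3$ and curves
$\delta_1,\dots,\delta_k$ with
$$\mu(\gamma)+\mu(\psi\gamma)+\mu(\varphi^{-1}\gamma)
+\mu(\varphi^{-1}\psi\gamma)=1.$$
These curves are disjoint from $c^*$ and satisfy \eqref{eq:dual}. Form
the cycles $A$ and $B$ from them. Both $\varphi$ and $\psi$ act
trivially on $H_1(\Sigma;\Z/2)$, so Proposition \ref{prop:count} shows
that
$$\langle\psi A-A,\ \varphi B-B\rangle
=\langle\varphi^{-1}\psi A-\varphi^{-1}A-\psi A+A,\ B\rangle$$
is an odd multiple of $2^m$. In particular it is nonzero. By Proposition
\ref{prop:vanish}, for every $n\ge n_0(g,m)$ the class $\varphi$ acts
nontrivially on the cohomology of $X_n(\exp2\pi i\alpha)$ in degree
$d_n-N$, where $N=3m-1$. The same then holds for homology.
\end{proof}

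\end{document}
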